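# AdaGrad on tame functions: the values converge, almost all iterates become critical, and the last iterate need not

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bounded runs of the stochastic subgradient method on a tame function have convergent objective values and only critical cluster points. We determine how much of this holds for unmodified AdaGrad. The statement about cluster points fails for diagonal AdaGrad, even for an average of two smooth functions of two variables. On the positive side, for every locally Lipschitz tame function, bounded runs of diagonal AdaGrad have objective values converging to a critical value. Bounded runs of scalar, diagonal and full-matrix AdaGrad approach the critical set along a set of times of density one, at an explicit rate.

## 1. Introduction

### Setting

Fix an o-minimal structure on the real field. "Definable" (or "tame") refers to this structure. Semialgebraic functions and the usual losses of ReLU networks are definable in $\mathbb R_{\exp}$.

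Let $f:\mathbb R^d\to\mathbb R$ be locally Lipschitz and definable. Let $D$ be a definable *conservative field* for $f$ with convex values [5]. That is, $D$ is locally bounded, has closed graph and nonempty convex values, and along every absolutely continuous curve
$$(f\circ x)'(t)=\langle v,x'(t)\rangle\quad\text{for a.e. }t\text{ and all }v\in D(x(t)).$$
Examples are the Clarke subdifferential and the convexified backpropagation field [4, 5]. Put
$$\operatorname{crit}=\{x:0\in D(x)\},\qquad D_\rho(x)=\operatorname{conv}\bigcup_{|y-x|\le\rho}D(y).$$

Write $\mathbb E_n$ for expectation conditional on the past before $g_n$ is drawn. We assume that $v_n:=\mathbb E_ng_n\in D(x_n)$ and that $|g_n|$ is at most a locally bounded function of $x_n$. This covers sampling from a finite sum.

Given $x_1$ and $\eta,\varepsilon>0$, AdaGrad [2] is
$$Q_0=\varepsilon I,\qquad Q_n=Q_{n-1}+\mathcal P(g_ng_n^\top),\qquad x_{n+1}=x_n-\eta Q_n^{-1/2}g_n .$$
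Here $\mathcal P$ is the Frobenius projection onto a matrix algebra $\mathcal A$ that contains $I$ and is closed under transposition (cf. [14]). The diagonal matrices give ordinary **diagonal AdaGrad**. The multiples of $I$ give AdaGrad-Norm, and the algebra of all matrices gives full-matrix AdaGrad.

### Best previous results

For prescribed scalar stepsizes, Davis, Drusvyatskiy, Kakade and Lee [4] proved that bounded runs on tame functions almost surely have convergent values and only critical cluster points. Bolte and Pauwels [5] extended this to conservative fields. Chzhen and Schechtman [6] obtained polynomial rates for the deterministic method in polynomially bounded structures.

For AdaGrad on *smooth* nonconvex functions, averaged gradient bounds are known, including for diagonal and full matrices [7]. Almost sure convergence $\nabla f(x_n)\to0$ is known for AdaGrad-Norm [8]. For coordinatewise steps it is known for modified algorithms. Li and Orabona [3] use a delayed accumulator and an exponent strictly larger than $1/2$. Gadat and Gavra [9] impose an external stepsize schedule.

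In the *nonsmooth* nonconvex case, Xiao, Hu, Liu and Toh [10] treat Adam-type methods. There a prescribed stepsize multiplies a preconditioner of bounded condition number. The Goldstein-stationarity guarantees in [11] also concern other algorithms.

To my knowledge, two questions about AdaGrad itself were open. Does diagonal AdaGrad satisfy $\nabla f(x_n)\to0$ almost surely on smooth problems? Does it converge in any sense on general nonsmooth tame problems?

### New results

**Theorem 1.** For all $\eta,\varepsilon>0$ and $\delta\in(0,1)$ there are $C^\infty$ functions $f_+,f_-$ on $\mathbb R^2$, definable in $\mathbb R_{\exp}$ and with coercive average $f$, for which the following holds. Run diagonal AdaGrad from the origin, sampling $\nabla f_\pm$ independently and uniformly. The iterates always stay in a fixed box, and with probability at least $1-\delta$,
$$\limsup_n|\nabla f(x_n)|>0.$$

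Cutting off $f_\pm$ outside the box makes all their derivatives globally bounded. So global smoothness and bounded noise do not help.

**Theorem 2.** Let $\mathcal A$ be arbitrary and $0<\gamma<1/2$. Almost surely on $\{\sup|x_n|<\infty\}$,
$$\frac1n\sum_{k\le n}\operatorname{dist}\big(0,D_{n^{-\gamma}}(x_k)\big)^2=O\Big(\sqrt{\tfrac{\log\log n}{\log n}}\Big).$$
For each $r>0$, the fraction of $k\le n$ with $\operatorname{dist}(x_k,\operatorname{crit})\ge r$ obeys the same bound. In particular, $\operatorname{dist}(x_n,\operatorname{crit})\to0$ along a set of density one.

**Theorem 3.** Suppose $\mathcal A$ consists of diagonal matrices. Almost surely on $\{\sup|x_n|<\infty\}$, the whole sequence $f(x_n)$ converges to a value in $f(\operatorname{crit})$. If in addition the condition numbers of $Q_n$ stay bounded, every cluster point is critical.

By Theorem 1, neither the exceptional times in Theorem 2 nor the last hypothesis of Theorem 3 can be removed.

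Theorem 3 rests on a deterministic result in which the coordinates may run on arbitrarily different time scales, whose order may keep changing. Think of $1/h_{n,i}$ as the stepsize of coordinate $i$.

**Theorem 4.** Let $(x_n)$ be any bounded sequence and let $v_n\in D(x_n)$. Suppose that for each $i$ there are $h_{n,i}>0$ such that

- **(C1)** $h_{n,i}\to\infty$ and $h_{n+1,i}-h_{n,i}\to0$;
- **(C2)** for every $T>0$,
$$\max_{n\le m\le n+Th_{n,i}}\Big|x_{m,i}-x_{n,i}+\frac1{h_{n,i}}\sum_{k=n}^{m-1}v_{k,i}\Big|\to0 .$$

Then $f(x_n)$ converges. If all ratios $h_{n,i}/h_{n,j}$ are bounded, every cluster point is critical.

### The idea

In distributed convex optimization, Lin, Ren, Yang and Gui [1] give each agent the stepsize $1/\sqrt{q_i}$, where the private clock $q_i$ accumulates a bounded function of the agent's own state. Their key point is that the ratios of these clocks settle down, so the nonuniform steps can be analysed as uniform ones.

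AdaGrad has the same form, with coordinates as agents, but its clock increments are not bounded below. The upper bound still lets us freeze the clocks on suitable windows. On such a window, clocks of the same order have limiting ratios, as in [1]. We use o-minimality to eliminate the directions whose clocks are of smaller order. Theorem 1 shows what can go wrong without the lower bound.

### Standard tools

From o-minimality [12] we use definable choice with parameters, $C^1$ cell decomposition, and the uniform monotonicity theorem. The last says that the members of a definable family of one-variable functions are $C^1$ and monotone on a uniformly bounded number of intervals, which cover their domains up to finitely many points.

From probability [13] we use the inequalities of Azuma and Ville and the following two facts.

- *Freedman's inequality.* A martingale starting at $0$, with increments bounded by $b$ and predictable variation at most $V$, satisfies $\mathbb P(\sup|M_n|\ge t)\le2e^{-t^2/(2V+2bt)}$.
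- *Lévy's lemma.* For uniformly bounded adapted $s_k\ge0$, almost surely either $\sum s_k$ and $\sum\mathbb E_ks_k$ both converge, or both diverge and their partial sums have ratio tending to $1$.

Throughout, $\Delta z_k=z_{k+1}-z_k$.

## 2. Proof of Theorem 1

Replacing $F(z)$ by $\eta\sqrt\varepsilon\,F(z/\eta)$ reduces the theorem to $\eta=\varepsilon=1$.

Let $e(t)=e^{-1/t}$ for $t>0$ and $e(t)=0$ otherwise. Put
$$\chi(t)=\frac{e(t)}{e(t)+e(1-t)},\quad p(t)=t\chi(t),\quad w(y)=2p(|y|-2),\quad b(y)=\chi(y-1)\chi(2-y).$$
Then $p'\ge0$, with $p'=0$ on $(-\infty,0]$ and $p'=1$ on $[1,\infty)$. The bump $b$ is positive exactly on $(1,2)$. For $0<\mu\le\min\{1/4,\,1/(6\|b'\|_\infty)\}$ define
$$f_\pm(x,y)=\frac{x^2}2+\mu xb(y)+w(y)\pm\Big(x+\frac{x^2y}{100}+p(y)\Big).$$
With independent fair signs $\sigma_k$, the sampled gradient at $(x_k,y_k)$ is
$$g^x_k=x_k+\mu b(y_k)+\sigma_k\Big(1+\frac{x_ky_k}{50}\Big),\qquad g^y_k=w'(y_k)+\mu x_kb'(y_k)+\sigma_k\Big(\frac{x_k^2}{100}+p'(y_k)\Big).$$
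Call the two accumulators $A_k$ and $B_k$.

Each coordinate moves by less than $1$ per step. In the box $|x|\le3$, $|y|\le4$, the $x$-step points inward when $|x|\ge2$, and the $y$-step points inward when $|y|\ge3$. So the box is invariant, and the sampled gradients are bounded by an absolute constant $G$.

Set
$$\lambda_n=\log(n+2),\qquad N_n=\#\{k\le n:1<y_k<2\},\qquad R_n=\mu\sum_{k\le n}|x_kb'(y_k)|.$$
Since $|g_k^y|\ge1/2$ when $1<y_k<2$, we have $N_n\le4B_n$. In this section, constants may depend on $\delta$ but **not on $\mu$**.

**Step 1: the coordinate $x$.** At each step, one of the two signs gives $|g^x_k|\ge3/4$. By the strong law, there is $c_0>0$ such that, with probability at least $1-\delta/3$, we have $A_{k-1}\ge c_0k$ for all $k$. Put
$$\alpha_k=\max(A_{k-1},c_0k)^{-1/2}\asymp k^{-1/2},\qquad \zeta_k=\alpha_k\sigma_k(1+x_ky_k/50).$$
On this event,
$$\Delta x_k=-\alpha_k\big(x_k+\mu b(y_k)\big)-\zeta_k+O(k^{-3/2}).\tag{1}$$
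By Azuma's inequality and a union bound, with probability at least $1-\delta/3$,
$$\Big|\sum_{k=m}^{n-1}\zeta_k\Big|\le C\sqrt{(n-m)\lambda_n/n}\qquad\text{whenever } n/2\le m<n .$$
We claim that on these two events
$$\mu N_{n-1}\le n^{1/4}\quad\Longrightarrow\quad|x_n|\le Cn^{-1/4}\lambda_n.\tag{2}$$

It suffices to treat large $n$. Put $t=n^{-1/4}\lambda_n$ and suppose $x_n>t$; the case $x_n<-t$ is symmetric. Let $m\ge n/2$ be the least index with $x_m,\dots,x_n>t$, and put $u=(n-m)/\sqrt n$. Summing (1) gives
$$x_n\le x_m-ctu+Cn^{-1/4}\big(\sqrt{u\lambda_n}+1\big)\le x_m-\tfrac c2tu+C'n^{-1/4}.$$
If $m=\lceil n/2\rceil$, the right side is negative for large $n$, which is impossible. Hence $x_{m-1}\le t$, so $x_m\le t+Cn^{-1/2}$. This proves (2).

**Step 2: the coordinate $y$.** Let $S_n=\sum_{k\le n}(\Delta y_k)^2$, and let $S_n(J)$ be the same sum restricted to $y_k\in J$. Fix an open interval $J\subset(-2,2)$ and $\delta'>0$. We claim that, with probability at least $1-\delta'$,
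$$\log B_n\le C_{J,\delta'}\big(1+S_n(J)+R_n\big)\quad\text{for all }n.\tag{3}$$

Write $J=(\bar y-r,\bar y+r)$ and $\psi(y)=e^{-(y-\bar y)^2/r^2}$. Then $\psi'w'\le0$, and $\psi''\ge4c$ on $[-4,4]\setminus J$ for some $c>0$.

We have $\Delta y_k=-\Phi(g_k^y)$, where $\Phi(u)=u/\sqrt{B_{k-1}+u^2}$ is odd, increasing and $1$-Lipschitz. Averaging over the sign gives $\mathbb E_k\Delta y_k=-\theta_k\mathbb E_kg_k^y$ with $\theta_k\in[0,1]$. Therefore
$$\psi'(y_k)\,\mathbb E_k\Delta y_k\ge-C\mu|x_kb'(y_k)|.$$

Let $U_k=-\tau\psi'(y_k)\Delta y_k$, with $\tau>0$ so small that $|U_k|\le1/2$ and $\tau\|\psi'\|_\infty^2\le c$. Since $e^{u-u^2}\le1+u$ for $|u|\le1/2$, the process $\exp\sum_{k\le n}(U_k-U_k^2-\mathbb E_kU_k)$ is a supermartingale. By Ville's inequality, with probability at least $1-\delta'$,
$$\sum_{k\le n}\psi'(y_k)\Delta y_k\ge-cS_n-CR_n-C\quad\text{for all }n.$$
Also $\sum|\Delta y_k|^3\le G\sum(B_k-B_{k-1})B_k^{-3/2}\le2G$. Taylor's formula now gives
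$$1\ge\psi(y_{n+1})-\psi(y_1)\ge cS_n-CS_n(J)-CR_n-C.$$
Finally, $\log B_n\le\sum_{k\le n}(g_k^y)^2/B_{k-1}\le(1+G^2)S_n$. This proves (3).

**Step 3: the clock $B_n$ is polylogarithmic.** Let $\Omega_0$ be the intersection of the two events of Step 1 with the event (3) for $J_0=(-2,0)$ and $\delta'=\delta/3$. Then $\mathbb P(\Omega_0)\ge1-\delta$. When $y_k\in J_0$ we have $|g_k^y|=x_k^2/100$, so
$$S_n(J_0)\le\log\Big(1+\sum_{k\le n}x_k^4\Big).$$

We show by induction that, for small $\mu$, on $\Omega_0$,
$$R_n\le1\quad\text{and}\quad\mu N_n\le(n+1)^{1/4}.$$
This is trivial for $n=0$. Assume it for all indices below $n$. Then $R_n\le3/2$, and (2) bounds $x_k$ for every $k\le n$. Hence $\sum_{j\le k}x_j^4\le C\lambda_k^5$, and (3) gives
$$N_k\le4B_k\le C\lambda_k^{C}\qquad(k\le n).$$
Summing over dyadic ranges of $k$ gives
$$R_n\le C\mu\sum_{j\ge0}2^{-j/4}(j+2)^{C+1}\le C'\mu .$$
Also $\mu N_n\le C'\mu(n+1)^{1/4}$. Fixing $\mu\le1/C'$ closes the induction. In particular, $x_n\to0$ on $\Omega_0$.

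**Step 4: the clock $B_n$ diverges.** Work on $\Omega_0\cap\{B_\infty<\infty\}$, ignoring null sets. There $N_\infty<\infty$. Since $\mathbb E_k(g_k^y)^2\ge10^{-4}x_k^4$, Lévy's lemma gives $\sum x_k^4<\infty$.

By Cauchy–Schwarz, $\sum_{k\le n}\alpha_kx_k^2=O(\sqrt{\log n})$ and $\sum x_k^2/k<\infty$. The second bound implies that the martingale $\sum x_k\zeta_k$ converges. By (1),
$$x_{n+1}^2=\sum_{k\le n}\big(2x_k\Delta x_k+(\Delta x_k)^2\big)\ge\frac{\log A_n}{1+G^2}-O(\sqrt{\log n})\to\infty,$$
which is absurd. So $B_n\to\infty$ almost surely on $\Omega_0$.

Now apply (3) to $J=(5/4,7/4)$ with arbitrarily small $\delta'$. Almost surely on $\Omega_0$ we get $S_n(J)\to\infty$, so $y_n\in J$ infinitely often. Since $x_n\to0$ and $\partial_xf=x+\mu b(y)$,
$$\limsup_n|\nabla f(x_n,y_n)|\ge\mu\inf_Jb>0.\qquad\blacksquare$$

## 3. An averaged chain rule

From now on $K$ is a closed ball. The constant $G$ bounds $D$, the oracle and the Lipschitz constant of $f$ on $K$. By taking countably many balls, it suffices to prove Theorems 2 and 3 on the event that all iterates lie in $K$. For an orthogonal projection $\Pi$, write $\Pi^\perp=I-\Pi$.

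**Lemma 5.** There is $M=M(f,D,K)$ with the following property. Let $a:[0,N]\to\mathbb R^d$ and $c:[0,N]\to\mathbb R$ be affine, let $\Pi$ be an orthogonal projection, and let $r,R,\kappa\ge0$. Let $e(t)$ be the maximum of $|c'-\langle v,a'\rangle|$ over all $x\in K$ and $v\in D(x)$ with
$$|f(x)-c(t)|\le r,\quad|\Pi(x-a(t))|\le r,\quad|\Pi^\perp(x-a(t))|\le R,\quad|\Pi^\perp v|\le\kappa .$$
Set $e(t)=0$ if there is no such pair. Then $\int_0^Ne(t)\,dt\le M(r+\kappa R)$.

*Proof.* Choose a maximizer $(x(t),v(t))$ definably in $t$ and all the parameters. Up to finitely many points, its domain is a union of at most $M_0$ intervals on which $x$ is $C^1$ and on which $c-f\circ x$ and all coordinates of $\Pi(x-a)$ and $\Pi^\perp(x-a)$ are monotone. The number $M_0$ does not depend on the parameters.

On each interval, conservativity gives almost everywhere
$$c'-\langle v,a'\rangle=(c-f\circ x)'+\langle v,\Pi(x-a)'\rangle+\langle\Pi^\perp v,\Pi^\perp(x-a)'\rangle .$$
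By monotonicity, the integral of the absolute value over the interval is at most $2r+2dGr+2d\kappa R$. ∎

The next proof combines Lemma 5 with the quantitative differentiation argument of Dorronsoro and Jones [15]. A step $k$ belongs to a window $W=[s,s+N]$ if $s\le k<s+N$. We write $\Delta_W$ for the increment across $W$, and $\bar v_W$ for the mean of $v_k$ over its steps.

**Proposition 6.** Let $L=2^m\ell$ with integers $m,\ell\ge1$, and let $\ell^{-1/2}\le\kappa\le1$. Let $z_0,\dots,z_L\in K$ and $v_k\in D(z_k)$, and let $\Pi$ be an orthogonal projection. Put
$$E=\sum_{k<L}|\Delta z_k|^2,\qquad E_\Pi=\sum_{k<L}|\Pi\Delta z_k|^2 .$$
Call a step *bad* if $|\Pi^\perp v_k|>\kappa$, and let $\nu$ be the number of bad steps. For some $N\in\{\ell,2\ell,4\ell,\dots,L\}$, the partition of $[0,L]$ into windows of length $N$ satisfies
$$\sum_W\big|\Delta_Wf(z)-\langle\bar v_W,\Pi\Delta_Wz\rangle\big|\le C\big(\sqrt{LE_\Pi/m}+V\big),\qquad V:=\kappa\sqrt{LE}+\sqrt{\nu E},$$
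where $C=C(f,D,K)$.

*Proof.* Let $w_k=(\Pi z_k,f(z_k))$, interpolated linearly. Call the windows of length $\ell$ *blocks*, and the windows of length $2^j\ell$ *level $j$*.

*Oscillation on a block.* For a block $B$ put
$$\alpha_B=\sum_{k\in B}|\Pi\Delta z_k|,\qquad\beta_B=\kappa\sum_{k\in B}|\Delta z_k|+\max_{k\in B}|\Delta z_k|+\sum_{k\in B\text{ bad}}|\Delta z_k|.$$
By Cauchy–Schwarz, $\sum\alpha_B^2\le\ell E_\Pi$ and $\sum\beta_B\le2V$.

Apply Lemma 5 with $a$ constant and equal to the first point of the block. Let $c$ run at unit speed from the least to the greatest value of $f(z_k)$ on the block. Take $r=\alpha_B+G\max_B|\Delta z_k|$ and $R=\sum_B|\Delta z_k|$.

Then $e(t)=1$ whenever $c(t)$ lies between $f(z_k)$ and $f(z_{k+1})$ for a good step $k\in B$. The remaining $t$ have measure at most $G\sum_{k\in B\text{ bad}}|\Delta z_k|$. Hence
$$\operatorname{osc}_Bw\le C(\alpha_B+\beta_B).$$

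*Choice of scale.* Let $r_W$ be the uniform distance on $W$ between $w$ and its affine chord. Split each $\Delta_Bw$ into two vectors of norms at most $C\alpha_B$ and $C\beta_B$. Let $u$ be a path that is affine on blocks and has the first vectors as its increments. Let $u_j$ be its piecewise affine interpolant at level $j$, so $u_0=u$. For $W$ of level $j$,
$$r_W\le\sum_{i=1}^j\sup_W|u_{i-1}-u_i|+C\max_{B\subset W}\alpha_B+C\sum_{B\subset W}\beta_B .$$

The functions $u_{i-1}'-u_i'$ are orthogonal in $L^2(0,L)$. Let $e_i$ be their norms, and put $e_0=\sqrt{E_\Pi}$. Since $\|u'\|_{L^2}^2\le CE_\Pi$, we have $\sum_{i=0}^m e_i^2\le CE_\Pi$.

The function $u_{i-1}-u_i$ vanishes at the endpoints of level $i$. Therefore
$$\sup_W|u_{i-1}-u_i|\le(2^i\ell)^{1/2}\|u'_{i-1}-u_i'\|_{L^2(W)}.$$
Cauchy–Schwarz over the $L/(2^j\ell)$ windows of level $j$ gives
$$\sum_Wr_W\le C\sqrt L\sum_{i=0}^j2^{-(j-i)/2}e_i+CV .$$
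Averaging over $j=0,\dots,m$, we find a level with $\sum_Wr_W\le C(\sqrt{LE_\Pi/m}+V)$. Let $N$ be its window length.

*Conclusion.* On $W=[s,s+N]$ apply Lemma 5 again. Let $c$ be the chord of $f(z)$, and let $a$ be $\Pi^\perp z_s$ plus the chord of $\Pi z$. Take $r=r_W+|\Delta_Ww|/N$ and $R=\sum_W|\Delta z_k|$. For a good step $k$, the pair $(z_k,v_k)$ is admissible for all $t\in[k,k+1]$. Now
$$\Delta_Wf(z)-\langle\bar v_W,\Pi\Delta_Wz\rangle=\sum_{k\in W}\big(c'-\langle v_k,a'\rangle\big).$$
The good steps contribute at most $M(r+\kappa R)$ in absolute value. Summed over $W$, this is at most $M\sum_W r_W+CV$.

The $\nu_W$ bad steps contribute at most
$$C\nu_W|\Delta_Wz|/N\le C\Big(\nu_W\sum_{k\in W}|\Delta z_k|^2\Big)^{1/2}.$$
Summed over $W$, this is at most $C\sqrt{\nu E}$. ∎

## 4. Proof of Theorem 2

**A potential bound.** For symmetric $A\in\mathcal A$ we have $\operatorname{tr}(A\mathcal P(gg^\top))=g^\top Ag$, and every function of $A$ lies in $\mathcal A$. Testing against the spectral projections of $\mathcal P(gg^\top)$ and against $I$ shows that this matrix is positive semidefinite with trace $|g|^2$.

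For $\vartheta\ge0$, concavity of $\log\det$ then gives the usual AdaGrad estimate
$$\sum_{k\le n}g_k^\top(Q_k+\vartheta I)^{-1}g_k\le\log\frac{\det(Q_n+\vartheta I)}{\det(Q_0+\vartheta I)}\le d\log\Big(1+\frac{G^2n}{\varepsilon+\vartheta}\Big).\tag{4}$$

**Noise.** Put $\lambda=\log n$. Apply Azuma's inequality and Borel–Cantelli to martingale increments multiplied by $1_{\{x_k\in K\}}$. Almost surely on our event, for all large $n$ and all integer intervals $T\subset[1,n]$,
$$\Big|\sum_{k\in T}(g_k-v_k)\Big|+\Big\|\sum_{k\in T}(g_kg_k^\top-\mathbb E_kg_kg_k^\top)\Big\|\le C\sqrt{|T|\lambda}.\tag{5}$$

**Freezing the clocks.** Fix $0<\beta\le1/8$ with $4\beta+2\gamma<1$. For large $n$ set
$$\ell=\lfloor n^\beta\rfloor,\quad m=\lfloor\beta\log_2n\rfloor,\quad L=2^m\ell\le n^{2\beta},\quad\theta=n/\lambda^5,\quad\kappa=1/\lambda .$$
Divide the first $n$ steps into consecutive *epochs* of $L$ steps, discarding fewer than $L$ at the end.

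In an epoch starting at step $s$, put $Q=Q_{s-1}$. Let $\Pi$ be the spectral projection of $Q$ onto its eigenvalues that are at least $\theta$. Define $E,E_\Pi,\nu$ as in Proposition 6, and put
$$Z=\sum_{k\in\text{epoch}}g_k^\top(Q+\theta I)^{-1}g_k.$$
Within the epoch, $0\preceq Q_k-Q\preceq G^2LI\preceq\theta I$. So (4), with $\vartheta=0$ and $\vartheta=\theta$, gives
$$\sum_{\rm epochs}E\le C\lambda,\qquad\sum_{\rm epochs}Z\le C\log\lambda .$$

**Directions with small clocks.** In each epoch, $\sum|\Pi^\perp g_k|^2\le2\theta Z$. Since $v_kv_k^\top\preceq\mathbb E_kg_kg_k^\top$, estimate (5) gives
$$\sum_{\rm epochs}\sum_k|\Pi^\perp v_k|^2\le C\theta\log\lambda+Cn\sqrt{\lambda/L}\le Cn/\lambda^4.\tag{6}$$
Hence $\sum_{\rm epochs}\nu\le Cn/\lambda^2$.

**Directions with large clocks.** We have $Q_k^{1/2}\Delta x_k=-\eta g_k$ and $\|Q_k^{1/2}-Q^{1/2}\|\le\|Q_k-Q\|^{1/2}\le G\sqrt L$. Therefore
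$$\Pi\Delta x_k=-\eta Q^{-1/2}\Pi g_k+O\big(\sqrt{L/\theta}\,|\Delta x_k|\big).\tag{7}$$
In each epoch $\sum|Q^{-1/2}\Pi g_k|^2\le2Z$. It follows that $\sum_{\rm epochs}E_\Pi\le C\log\lambda$.

**Descent.** Apply Proposition 6 in every epoch and sum using Cauchy–Schwarz. The resulting windows have lengths $|W|\in[\ell,L]$ and satisfy
$$\sum_W\big|\Delta_Wf(x)-\langle\bar v_W,\Pi\Delta_Wx\rangle\big|\le C\sqrt{n\log\lambda/\lambda}.\tag{8}$$
By (5) and (7), $\Pi\Delta_Wx=-\eta|W|Q^{-1/2}\Pi\bar v_W$, up to errors whose norms sum to at most
$$Cn\sqrt{\lambda/(\ell\theta)}+C\sqrt{L/\theta}\,\sqrt{n\lambda}=O(\sqrt{n/\lambda}).$$
Moreover $Q\preceq CnI$, and $\sum_W\Delta_Wf(x)$ telescopes to a bounded quantity. So (8) yields
$$n^{-1/2}\sum_W|W|\,|\Pi\bar v_W|^2\le C\sqrt{n\log\lambda/\lambda}.$$
Together with (6) and Jensen's inequality, this gives
$$\frac1n\sum_W|W|\,|\bar v_W|^2\le C\sqrt{\log\lambda/\lambda}.$$

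If the iterates in $W$ have diameter at most $n^{-\gamma}$, then $\bar v_W\in D_{n^{-\gamma}}(x_k)$ for every $k\in W$. Any other window has $\sum_{k\in W}|\Delta x_k|^2\ge n^{-2\gamma}/L$. Those windows and the discarded steps account for $O(\lambda n^{4\beta+2\gamma})$ steps, which is a polynomially small fraction of $n$. This proves the first assertion.

Finally, $D$ is locally bounded with closed graph and convex values. By compactness, for each $r>0$ there are $\rho,c>0$ such that $\operatorname{dist}(0,D_\rho(x))\ge c$ whenever $x\in K$ and $\operatorname{dist}(x,\operatorname{crit})\ge r$. The remaining assertions follow. ∎

## 5. Proof of Theorem 4

Let $K$ contain the sequence. We eliminate fast coordinates by induction. Elimination turns $f$ into a finitely valued relation, so we first extend the chain rule to such relations. Lemma 7 adapts the projection formula of [16]. The elimination is related to Pauwels's treatment of parametric optimization [17], and the separation of time scales follows Borkar [18].

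### Conservative relations

A *conservative relation* is a compact definable set $\Lambda\subset\mathbb R^d\times\mathbb R\times\mathbb R^d$ such that $\varphi'=\langle v,x'\rangle$ along every definable $C^1$ curve $(x,\varphi,v)$ in $\Lambda$. Write $\Lambda(x,\varphi)=\{v:(x,\varphi,v)\in\Lambda\}$.

**Lemma 7.** Let $\Lambda$ be a conservative relation.

1. For each $x$, only finitely many $\varphi$ have $\Lambda(x,\varphi)\ne\emptyset$.
2. On $(0,T)$, let $x(\cdot)$ be Lipschitz, $v(\cdot)$ bounded and measurable, and $\varphi(\cdot)$ real valued. Suppose $\Lambda(x(t),\varphi(t))$ is nonempty for all but countably many $t$ and contains $v(t)$ for a.e. $t$. Then $\psi(t)=\varphi(t)-\int_0^t\langle v,x'\rangle$ has a Lebesgue null range.

*Proof.* (1) Otherwise these $\varphi$ contain an interval. Definable choice gives a $C^1$ curve $t\mapsto(x,t,v(t))$ in $\Lambda$, and conservativity gives $1=0$.

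(2) We first partition $\Gamma=\{z=(x,\varphi):\Lambda(z)\neq\emptyset\}$ into finitely many $C^1$ manifolds $S$ such that
$$(v,-1)\perp T_zS\quad\text{for all }z\in S,\ v\in\Lambda(z).\tag{9}$$
Start with a $C^1$ cell decomposition. Suppose that (9) fails at all points of a nonempty relatively open subset of a cell. Choose a violating $v(z)$ definably; it is $C^1$ on a smaller open subset. A definable $C^1$ curve in a violating direction then contradicts conservativity. So the set of failures, and hence its closure, has smaller dimension than the cell. Remove this closure from the cell and repeat on the removed set. The process ends because the dimension drops.

By (9), $(0,1)\notin T_zS$. So $S$ is covered by countably many pieces, each contained in the graph of a Lipschitz function $F:\mathbb R^d\to\mathbb R$. Fix a piece, and let $A$ be the set of times at which $(x(t),\varphi(t))$ lies in it. On $A$, the function $\psi$ agrees with the Lipschitz function $\tilde\psi=F\circ x-\int_0^t\langle v,x'\rangle$.

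At a nonisolated point of $A$ where $x$ and $F\circ x$ are differentiable, $(x',(F\circ x)')$ is tangent to $S$. By (9), $\tilde\psi'=0$ a.e. on $A$, so $\psi(A)$ is null. Countably many such sets $A$ cover all but countably many times. ∎

For $J\subset\{1,\dots,d\}$, let $\pi_J$ set the coordinates in $J$ to zero, and write $v_J=(v_i)_{i\in J}$. Define
$$\Lambda_\emptyset=\{(x,f(x),v):x\in K,\ v\in D(x)\}.$$
For $J\neq\emptyset$ define recursively
$$\Lambda_J(a,\varphi)=\operatorname{conv}\{v\in\Lambda_{J'}(x,\varphi):J'\subsetneq J,\ \pi_Jx=a,\ v_J=0\}.$$

Each $\Lambda_J$ is a conservative relation with convex fibres. This is clear for $J=\emptyset$. In general, Carathéodory's theorem gives compactness and definability. Given a definable $C^1$ curve $(a,\varphi,v)$ in $\Lambda_J$, definable choice writes $v$ piecewise as a convex combination of vectors $v^j$. Here each $(x^j,\varphi,v^j)$ is a $C^1$ curve in some $\Lambda_{J'}$, with $\pi_Jx^j=a$ and $v^j_J=0$. Hence $\varphi'=\langle v^j,(x^j)'\rangle=\langle v^j,a'\rangle$. Averaging gives $\varphi'=\langle v,a'\rangle$ off a finite set, and then everywhere by continuity.

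### The induction

Call integer intervals $W_k=[n_k,n_k+\ell_k]$, with $n_k\to\infty$ and $\ell_k\ge1$, a *$J$-sequence* if
$$\ell_k/h_{n_k,i}\to\infty\quad(i\in J),\qquad\ell_k/h_{n_k,i}\to0\quad(i\notin J).$$
By (C1), each $h_{n,i}$ varies by $o(\ell_k)$ on $W_k$. So these limits hold uniformly when $n_k$ is replaced by any $n\in W_k$. By (C2), the oscillation of $\pi_Jx_n$ on $W_k$ tends to zero, and also $\Delta x_n\to0$.

**Claim($J$).** For every $J$-sequence:

- **(a)** $\max\{f(x_{n'})-f(x_n):n\le n'\text{ in }W_k\}\to0$.
- **(b)** If $\pi_Jx_{n_k}\to a$ and $f(x_n)\to\varphi_0$ uniformly on $W_k$, then $\Lambda_J(a,\varphi_0)\ne\emptyset$ and $\operatorname{dist}(\bar v_{W_k},\Lambda_J(a,\varphi_0))\to0$.

Claim($\emptyset$) follows from the continuity of $f$ and the closed graph and convex values of $D$. Fix $J\ne\emptyset$, assume the claim for all its proper subsets, and put $H_n=\max_{i\in J}h_{n,i}$.

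**Lemma 8.** Suppose that $p_k\to\infty$, that $\pi_Jx_{p_k}\to a$, and that $H_{p_k}/h_{p_k,i}\to0$ for $i\notin J$. Fix $T>0$ and put
$$p_k(t)=p_k+\lfloor tH_{p_k}\rfloor,\qquad \varphi_k(t)=f(x_{p_k(t)}).$$
Along a subsequence there are $J'\subsetneq J$ and functions $x,\varphi,v$ on $(0,T)$ such that:

- $v_{p_k(\cdot)}\to v$ weakly in $L^2$, and $\varphi_k\to\varphi$ a.e.;
- $\pi_Jx(t)=a$ and $v(t)\in\Lambda_{J'}(x(t),\varphi(t))$ a.e.;
- whenever $0\le t_k\to t<T$,
$$\limsup_k\big(\varphi_k(t_k)-\varphi_k(0)\big)\le-\int_0^t|v_J(s)|^2ds.\tag{10}$$

*Proof.* Pass to a subsequence along which $x_{p_k}$ converges, $v_{p_k(\cdot)}$ converges weakly, and
$$h_{p_k,i}/H_{p_k}\to c_i\in[0,1]\qquad(i\in J).$$
Let $J'=\{i\in J:c_i=0\}$. It is a proper subset of $J$, since some $c_i$ equals $1$. By (C2), $\pi_{J'}x_{p_k(t)}$ converges uniformly to a Lipschitz curve $x(t)$ with
$$x_i'=-v_i/c_i\quad(i\in J\setminus J'),\qquad x_i'=0\quad\text{otherwise}.\tag{11}$$

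Let $\hat h_k$ be the maximum of $1$ and all $h_{n,i}$ with $i\in J'$ and $p_k\le n\le p_k(T)$. By (C1), $\hat h_k=o(H_{p_k})$. Put $\ell_k'=\lceil(\hat h_kH_{p_k})^{1/2}\rceil$. Any intervals that start in $[p_k,p_k(T)]$ and have lengths at least $\ell'_k$ and $o(H_{p_k})$ form a $J'$-sequence.

Claim($J'$)(a) therefore implies that for every $\epsilon>0$ there is $\delta>0$ such that, for all large $k$,
$$\varphi_k(t')\le\varphi_k(t)+\epsilon\quad\text{whenever }t,t'\in[0,T],\ 0\le t'-t\le\delta.\tag{12}$$
Indeed, violations with $t'-t\to0$ along a subsequence would lie in a $J'$-sequence.

Pass to a further subsequence along which $\varphi_k$ converges at all rational times. By (12), the limit has one-sided limits everywhere. Let $\varphi(t)$ be its right limit. Then $\varphi$ is right-continuous, has left limits, and has no upward jumps. It has at most countably many discontinuities. At a continuity point $t$, comparison with nearby rationals in (12) gives $\varphi_k(t_k)\to\varphi(t)$ whenever $t_k\to t$.

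Cut the steps from $p_k$ onward into blocks of length $\ell_k'$. Let $\bar v_k(t)$ be the mean of $v_n$ over the block containing $p_k(t)$. The rescaled mesh tends to zero, so $\bar v_k\to v$ weakly as well.

At every continuity point $t$, Claim($J'$)(b) shows that $\Lambda_{J'}(x(t),\varphi(t))$ is nonempty and that its distance from $\bar v_k(t)$ tends to zero. This set is closed and convex, so by Mazur's lemma it contains $v(t)$ for a.e. $t$. In particular $v_{J'}=0$, and (11) gives $\langle v,x'\rangle\le-|v_J|^2$.

By Lemma 7, $\psi=\varphi-\int_0^t\langle v,x'\rangle$ has null range. It is right-continuous with no upward jumps. So if $s<s'$ and $\psi(s)<\psi(s')$, it would take every value in between. Hence $\psi$ is nonincreasing, and
$$\varphi(s')-\varphi(s)\le-\int_s^{s'}|v_J|^2\qquad(s<s').$$
Let $s\downarrow0$ and $s'\uparrow t$ through continuity points, and use (12) at both ends. This gives (10) for $t>0$. For $t=0$, (10) follows directly from (12). ∎

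**Proof of Claim($J$)(a).** Suppose it fails. Along a subsequence, $\pi_Jx_{n_k}\to a$, and within each $W_k$ the values $f(x_n)$ cross a fixed interval $[\alpha,\beta]$ upward, where $\alpha<\beta$.

By Lemma 7(1), we may shrink the interval so that $\Lambda_J(a,\varphi)=\emptyset$ for all $\varphi\in[\alpha,\beta]$. By compactness and the definition of $\Lambda_J$, there is then $\rho>0$ such that
$$|v_J|\ge\rho\quad\text{whenever }J'\subsetneq J,\ \pi_Jx=a,\ \varphi\in[\alpha,\beta],\ v\in\Lambda_{J'}(x,\varphi).$$

Since $\Delta x_n\to0$, there are $p_k<p_k'$ in $W_k$ with $f(x_{p_k})\to\alpha$, $f(x_{p'_k})\to\beta$, and $f(x_n)\in[\alpha,\beta]$ for $p_k\le n\le p_k'$. Pass to a subsequence with $(p_k'-p_k)/H_{p_k}\to\tau\in[0,\infty]$, and apply Lemma 8.

If $\tau<\infty$, take $T=\tau+1$. Then (10) gives $\beta-\alpha\le0$, a contradiction.

If $\tau=\infty$, take $T>t>(\beta-\alpha)/\rho^2$. Then $\varphi\in[\alpha,\beta]$ a.e., so $|v_J|\ge\rho$ a.e. Now (10) gives $\alpha-\beta\le-\rho^2t$, again a contradiction.

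**Proof of Claim($J$)(b).** Cut $W_k$ into consecutive pieces $[p,p+\lceil H_p\rceil]$ and a remainder of length $o(\ell_k)$. Along any subsequence, choose one piece from each $W_k$, and apply Lemma 8 at its starting point with $T=2$.

For $t_k=t=1$, the left side of (10) is zero. So a.e. on $(0,1)$ we have $v_J=0$ and $\varphi=\varphi_0$, and hence $v(t)\in\Lambda_J(a,\varphi_0)$. This set is therefore nonempty. Along a further subsequence, the means over the chosen pieces converge to $\int_0^1v\in\Lambda_J(a,\varphi_0)$.

The choices were arbitrary, so the means over all pieces approach $\Lambda_J(a,\varphi_0)$ uniformly. Convexity gives (b). This completes the induction.

**Conclusion.** Take $J=\{1,\dots,d\}$. If $f(x_n)$ did not converge, it would rise by a fixed amount over intervals whose left endpoints tend to infinity. Extending these intervals to the right gives a $J$-sequence that violates (a).

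Now suppose that the ratios $h_{n,i}/h_{n,j}$ are bounded and that $x_{p_k}\to z$. In the proof of Lemma 8 we then have $J'=\emptyset$ and $x(0)=z$. Since $f(x_n)$ converges, (10) gives $v=0$ a.e. By (11), $x(t)\equiv z$, and so $0\in D(z)$. ∎

## 6. Proof of Theorem 3

We verify (C1) and (C2) for a fixed coordinate $i$. Put $q_n=(Q_n)_{ii}$ and $s_n=q_n-q_{n-1}$. A unital algebra of diagonal matrices consists of the matrices that are constant on each class of some partition of the coordinates. So $s_n$ is the mean of $g_{n,j}^2$ over the class of $i$, and $g_{n,i}^2/d\le s_n\le G^2$ when $x_n\in K$. Let
$$V_n=\sum_{k\le n}1_{\{x_k\in K\}}\mathbb E_ks_k,$$
which is predictable.

**Case $V_\infty=\infty$.** By Lévy's lemma, $q_n/V_n\to1$. Take $h_n=\sqrt{q_n}/\eta$. Bounded increments of $q_n$ give (C1), and $\Delta x_{k,i}=-g_{k,i}/h_k$.

For $n\le k\le n+Th_n$ we have $h_k/h_n\to1$ uniformly. So (C2) reduces to showing that the partial sums of $g_{k,i}-v_{k,i}$ over this range are $o(h_n)$.

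For $j\ge1$, let $M^j$ be the martingale with increments
$$(g_{k,i}-v_{k,i})\,1_{\{x_k\in K,\ j^2\le V_k<(j+1)^2\}}.$$
Its increments are at most $2G$, and its predictable variation is at most $d(2j+1+G^2)$. Freedman's inequality gives
$$\mathbb P\big(\sup_n|M_n^j|\ge j^{3/4}\big)\le2e^{-c\sqrt j}.$$
By Borel–Cantelli, almost surely $\sup_n|M_n^j|<j^{3/4}$ for all large $j$.

During $Th_n$ steps, $\sqrt{V_k}$ changes by $O(1)$. So only boundedly many $j$ occur, all of order $h_n$. The partial sums are therefore $O(h_n^{3/4})$, which proves (C2).

**Case $V_\infty<\infty$.** Here $v_{n,i}^2\le d\,\mathbb E_ns_n\to0$. Lévy's lemma gives $g_{n,i}\to0$, so
$$\omega_n:=\frac1n+\sup_{k\ge n}|\Delta x_{k,i}|\downarrow0 .$$
Use the artificial clock $h_1=\omega_1^{-1/2}$ and $h_{n+1}=\min(h_n+1/n,\ \omega_{n+1}^{-1/2})$. It satisfies (C1). The expression in (C2) is at most $T\omega_n^{1/2}+T\sup_{k\ge n}|v_{k,i}|$, which tends to zero.

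Theorem 4 now applies pathwise, so $f(x_n)$ converges. Theorem 2 supplies a critical cluster point, so the limit is a critical value.

Finally, suppose the condition numbers of $Q_n$ are bounded. Then the diagonal entries either all diverge or all converge. If they diverge, the last part of Theorem 4 applies. If they converge, then $v_n\to0$, and every cluster point is critical because $D$ has closed graph. ∎

## 7. Scope

Boundedness of the iterates is a hypothesis of Theorems 2 and 3, as it is in [4, 5]. The constant in Theorem 2 depends on $f$, $D$ and the ball $K$ through Lemma 5, and I do not claim that the rate is optimal. For full-matrix AdaGrad, Theorem 2 holds, but convergence of the whole sequence $f(x_n)$ is not proved here.
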